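\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FS}{\mathbf{FS}}
\newcommand{\FSG}{\mathbf{FS}_G^{\mathrm{op}}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}

\title[Hilbert series via leading words]{Hilbert series for categories of $G$-sets via leading words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tosteson proved that, for a finite group $G$, the enhanced Hilbert series of a finitely generated $\FSG$ module is rational, with explicit linear factors in its denominator. We give a short, elementary proof. It computes Brauer characters by counting leading words of eigenvectors, and needs only Higman's lemma and the orthogonality relations.
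\end{abstract}

\maketitle

\section{Introduction}

A sequence of group representations that comes from a finitely generated representation of a category tends to obey recurrences \cite{CEF,SSGrobner}. These are conveniently expressed by saying that a generating function is rational with a prescribed denominator. This paper concerns a theorem of that kind for free $G$-sets.

Fix a finite group $G$ and an algebraically closed field $k$ of characteristic $p\geq 0$. The category $\FS_G$ has finite free $G$-sets as objects and equivariant surjections as morphisms. An $\FSG$ module is a contravariant functor $M$ from $\FS_G$ to $k$-vector spaces, and its value $M_n:=M([n]\times G)$ is a representation of $G^n$. In response to a question of Sam--Snowden \cite{SSG}, Tosteson \cite{TostG} described the denominator of the generating function of these representations when $M$ is finitely generated (Definition \ref{def:fg}). His proof rests on a homological vanishing theorem. We prove the same result by a direct count.

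\subsection{Hilbert series and main result}
Let $\cR(G)$ be the complexified Grothendieck group of finite dimensional $kG$-modules. The classes $x_S$ of the simple modules $S\in\hat G$ form a basis, and $\cR(G^n)=\cR(G)^{\otimes n}$. Write $\pi:\cR(G)^{\otimes n}\to\Sym^n\cR(G)$ for the multiplication map. The \textbf{enhanced Hilbert series} of \cite{SSG} is
\[
H_M:=\sum_{n\geq 0}\pi([M_n])\in\bC[[x_S\mid S\in\hat G]].
\]

\begin{ex}\label{ex:FA}
A finite $G$-set $A$ gives a module $F_A(X):=k\Map_G(X,A)$, with a basis of all equivariant maps $X\to A$. Evaluation at the points $(i,e)$ identifies $(F_A)_n$ with $kA^n$, on which $G^n$ acts coordinatewise. Hence $H_{F_A}=1/(1-[kA])$.
\end{ex}

Let $C$ be the set of $p$-regular conjugacy classes of $G$, and let $\Phi_S$ be the Brauer character of the projective cover of $S$. For $c\in C$ put
\[
x_c:=\frac{|c|}{|G|}\sum_{S\in\hat G}\overline{\Phi_S(c)}\,x_S .
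\]

\begin{thm}[{Tosteson \cite{TostG}}]\label{thm:main}
Suppose that $M$ is a subquotient of an $\FSG$ module that is finitely generated in degree $\leq d$. Then $H_M$ is a polynomial divided by a product of factors
\[
1-\sum_{c\in C}a_cx_c,\qquad a_c\in\{0,1,\dots,d|G|\}.
\]
\end{thm}

\begin{remark}
Rationality is due to Sam--Snowden \cite{SSG}, whose linear factors have cyclotomic integers as coefficients. They reduce to cyclic groups by Brauer's theorem, decompose $M_n$ into characters of $G^n$, and study languages with congruence conditions.

The proof of Theorem \ref{thm:main} in \cite{TostG}, the only earlier one we know of, obtains differential equations from the exactness of iterated Koszul complexes \cite[Theorem 1.2]{TostCat}. That exactness is proved by combining the Gr\"obner theory and ordered automata of \cite{SSGrobner} with a vanishing theorem for poset homology. Of these ingredients we keep only leading terms and one automaton, which we construct from scratch.
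\end{remark}

\subsection{Proof strategy}
In the variables $x_c$, the coefficients of $H_M$ are sums of Brauer traces of tuples $\bg\in G^n$. It is therefore enough to know the dimensions of the eigenspaces of these tuples, and we may assume $M\subseteq F_A$ with $|A|=d|G|$. The key observation is that if we repeat a coordinate both in $\bg$ and in an eigenvector of $\bg$, then \emph{the eigenvalue does not change}. So we can treat one eigenvalue at a time, recording $\bg$ as part of the alphabet, and the group then plays no further role. The leading words of the eigenvectors form a language closed under repeating letters. Such a language is counted by triangular matrices, and the $a_c$ are their diagonal entries.

Our contribution is this reduction to a single eigenvalue, which can be viewed as a coarse form of the character decomposition in \cite{SSG}. The count that follows is the method of Sam--Snowden for the trivial group \cite{SSGrobner}. In particular, Lemma \ref{lem:words} is a matrix form of their results on ordered languages, and the order on words in its proof is a variant of one in \cite{SSGrobner,DK}. A similar tagging of words by first occurrences appears in \cite[\S3.2]{Spectrum}. The use of sets of short subwords as states comes from Simon \cite{Simon}; see \cite{BF} for partially ordered automata in general. We use none of these results without proof.

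\subsection{Notation}
\begin{itemize}
\item $[n]=\{1,\dots,n\}$, and $e$ denotes the identity of $G$ or its conjugacy class.
\item $G$ acts on $[n]\times G$ by left multiplication. A tuple $(g_1,\dots,g_n)$ acts on $M_n$ through the automorphism $(i,h)\mapsto(i,hg_i)$.
\item $\Sigma^*=\bigsqcup_{n\geq0}\Sigma^n$ is the set of words in an alphabet $\Sigma$. A \emph{subword} is a subsequence, not necessarily consecutive.
\item $g_c$ is a fixed representative of $c\in C$, and $g_\bc:=(g_{c_1},\dots,g_{c_n})$ for $\bc=c_1\cdots c_n\in C^n$. When $p=0$, every class is $p$-regular.
\item $\iota$ is a fixed embedding of the group of roots of unity of $k$ into $\bC^\times$. The Brauer trace of a $p$-regular element $g$ on a representation $V$ is
\[
\tr(g,V)=\sum_\zeta\iota(\zeta)\dim\{v\in V\mid gv=\zeta v\}.
\]
It is additive in short exact sequences.
\end{itemize}

\section{Variants of Hilbert series and triangular matrices}

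Define the \textbf{character} of $M$ to be the function
\[
\chi_M:C^*\to\bC,\qquad \chi_M(\bc):=\tr(g_\bc,M_n)\quad\text{for }\bc\in C^n.
\]
We recall two standard facts about Brauer characters \cite[Chapter 2]{Navarro}: we have $|\hat G|=|C|$, and the sum $\sum_S\overline{\Phi_S(c)}\tr(g_{c'},S)$ is $|G|/|c|$ if $c=c'$ and $0$ otherwise. They say that $(x_c)_{c\in C}$ is the basis of $\cR(G)$ dual to the functionals $\tr(g_c,-)$. Taking tensor powers gives $[M_n]=\sum_{\bc\in C^n}\chi_M(\bc)\,x_{c_1}\otimes\dots\otimes x_{c_n}$, and so
\begin{equation}\label{eq:H}
H_M=\sum_{n\geq0}\ \sum_{\bc\in C^n}\chi_M(\bc)\,x_{c_1}\cdots x_{c_n}.
\end{equation}

Tosteson also describes the exponential series $E_M:=\sum_n\pi([M_n])/n!$, and we recover this description along the way.

\begin{thm}[{Tosteson \cite{TostG}}]\label{thm:exp}
For $M$ as in Theorem \ref{thm:main}, the series $E_M$ lies in the span of the functions $\prod_cx_c^{r_c}\exp(a_cx_c)$ with $r_c\in\bN$ and $a_c\in\{0,\dots,d|G|\}$.
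\end{thm}

Both theorems follow from one statement about $\chi_M$. Call a function $f:C^*\to\bC$ \textbf{$m$-triangular} if there are a row vector $\lambda$, a column vector $\mu$, and upper triangular complex matrices $T_c$ ($c\in C$) with diagonal entries in $\{0,\dots,m\}$, such that
\[
f(c_1\cdots c_n)=\lambda\,T_{c_1}\cdots T_{c_n}\,\mu\qquad\text{for all words }c_1\cdots c_n.
\]
Block diagonal matrices show that the $m$-triangular functions form a vector space.

\begin{thm}\label{thm:tri}
For $M$ as in Theorem \ref{thm:main}, the character $\chi_M$ is $d|G|$-triangular.
\end{thm}

We prove this in the next section. First we deduce the other two theorems from it.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:exp}]
Choose $\lambda,\mu,T_c$ representing $\chi_M$. By \eqref{eq:H},
\[
H_M=\lambda\Big(I-\sum_cx_cT_c\Big)^{-1}\mu .
\]
The matrix being inverted is triangular, with determinant $\prod_i\big(1-\sum_c(T_c)_{ii}\,x_c\big)$. Cramer's rule gives Theorem \ref{thm:main}.

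Permuting the letters of $\bc$ conjugates $g_\bc$ by an automorphism of $[n]\times G$, so it does not change $\chi_M(\bc)$. Fix an order on $C$ and sort each word. This yields
\[
E_M=\lambda\Big(\prod_{c}\exp(x_cT_c)\Big)\mu,
\]
with the product taken in that order. By Jordan normal form, each entry of $\exp(x_cT_c)$ is a linear combination of functions $x_c^r\exp(ax_c)$ with $a$ an eigenvalue of $T_c$. Theorem \ref{thm:exp} follows.
\end{proof}

\section{Words and eigenspaces}

In this section we prove a lemma about words and then apply it to the eigenspaces of the elements $g_\bc$. The finiteness hypothesis on $M$ enters in the following form.

\begin{defn}\label{def:fg}
Let $P_m$ be the module $X\mapsto k\,\FS_G(X,[m]\times G)$. An $\FSG$ module is \textbf{finitely generated in degree $\leq d$} if it is a quotient of a finite direct sum of modules $P_m$ with $m\leq d$.
\end{defn}

\subsection{Repeating letters}
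For $1\leq i\leq j\leq n$, the \textbf{repetition} $\delta=\delta_{ij}$ acts on words of length $n$, in any alphabet, by inserting a later copy of the $i$th letter:
\[
\delta(w_1\cdots w_n):=w_1\cdots w_j\;w_i\;w_{j+1}\cdots w_n .
\]
We will use \textbf{Higman's lemma} \cite{Higman}: a set of words in a finite alphabet has only finitely many minimal elements for the subword order.

\begin{lem}\label{lem:words}
Let $\Sigma$ be finite and let $L\subseteq\Sigma^*$ be closed under repetitions. Then there are upper triangular matrices $U_\sigma$ $(\sigma\in\Sigma)$ with entries in $\{0,1\}$, a row vector $\lambda$ and a column vector $\mu$, such that the indicator function of $L$ is
\[
\mathbf 1_L(\sigma_1\cdots\sigma_n)=\lambda\,U_{\sigma_1}\cdots U_{\sigma_n}\,\mu .
\]
\end{lem}

\begin{proof}
For $w\in\Sigma^*$, let $\tilde w$ be the word in the alphabet $\Sigma\sqcup\underline\Sigma$ obtained by underlining the first occurrence of each letter. Write $v\preceq w$ if $v$ and $w$ use the same set of letters and $\tilde v$ is a subword of $\tilde w$. In this case a copy of $\tilde v$ in $\tilde w$ contains all the underlined letters, so each letter of $w$ outside the copy repeats an earlier letter inside it. Inserting these letters one at a time shows that $v\in L$ implies $w\in L$.

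By Higman's lemma, applied to the words $\tilde w$ once for each set of letters, $L$ has finitely many $\preceq$-minimal elements. Let $N\geq1$ bound their lengths, and define the \emph{state} of $w\in\Sigma^*$ to be
\[
s(w):=\{\text{subwords of $\tilde w$ of length}\leq N\}.
\]
There are finitely many states, and $s(w)$ determines the set of letters of $w$. This has two consequences.
\begin{enumerate}
\item The state $s(w)$ determines which words $v$ of length $\leq N$ satisfy $v\preceq w$. Hence it determines whether $w\in L$.
\item For $\sigma\in\Sigma$, the state $s(w)$ determines the last letter $\sigma'\in\{\sigma,\underline\sigma\}$ of $\widetilde{w\sigma}$. Hence it determines
\[
s(w\sigma)=s(w)\cup\{u\sigma'\mid u\in s(w)\text{ of length}<N\}.
\]
\end{enumerate}
Index rows and columns by the states, listed in order of nondecreasing cardinality. Let $U_\sigma$ have a single $1$ in each row $s(w)$, placed in column $s(w\sigma)$, and zeros elsewhere. It is well defined by (2), and upper triangular because $s(w)\subseteq s(w\sigma)$. Let $\lambda$ be the unit vector at the state of the empty word. Then $\lambda U_{\sigma_1}\cdots U_{\sigma_n}$ is the unit vector at $s(\sigma_1\cdots\sigma_n)$. By (1), we may take $\mu$ to be the indicator vector of $\{s(w)\mid w\in L\}$.
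\end{proof}

\subsection{Proof of Theorem \ref{thm:tri}}\label{sec:proof}
Let $A=[d]\times G$. For $m\leq d$, the inclusion $[m]\times G\subseteq A$ embeds $P_m$ in the module $F_A$ of Example \ref{ex:FA}. So $M=M'/M''$ for some submodules $M''\subseteq M'\subseteq F_A^{\oplus r}$. Intersecting with the partial sums $F_A^{\oplus i}$ gives finite filtrations of $M'$ and $M''$ whose successive quotients embed in $F_A$. Since characters are additive, we may assume that $M\subseteq F_A$. Thus $M_n\subseteq kA^n$.

Choose a total order on $A$ and order $A^n$ lexicographically. The \emph{leading word} of a nonzero vector in $kA^n$ is the largest word occurring in it. By Gaussian elimination, the dimension of a subspace is the number of distinct leading words of its nonzero vectors.

Extend a repetition $\delta=\delta_{ij}$ linearly to a map $kA^n\to kA^{n+1}$. It has three properties.
\begin{enumerate}
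\item[(a)] $\delta(M_n)\subseteq M_{n+1}$. Indeed, $\delta$ is induced by $f\times\mathrm{id}_G$, where $f:[n+1]\to[n]$ is the surjection with values $1,\dots,j,i,j+1,\dots,n$.
\item[(b)] $\delta(\bg\cdot v)=\delta(\bg)\cdot\delta(v)$ for $\bg\in G^n$ and $v\in kA^n$, since the action is coordinatewise.
\item[(c)] $\delta:A^n\to A^{n+1}$ is strictly increasing. Suppose that two words first differ in position $t$. If $t\leq j$, their images also first differ in position $t$. If $t>j$, the inserted letters agree because $i\leq j$, and the images first differ in position $t+1$. In both cases the same two letters are compared.
\end{enumerate}

Fix a root of unity $\zeta\in k$. For $\bc\in C^n$ put
\[
V_\zeta(\bc):=\{v\in M_n\mid g_\bc\cdot v=\zeta v\}.
\]
View a word in the alphabet $C\times A$ as a pair $(\bc,\ba)$ of words of equal length, and let
\[
L_\zeta:=\{(\bc,\ba)\mid \ba\text{ is the leading word of a nonzero vector in }V_\zeta(\bc)\}.
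\]
Then $L_\zeta$ is closed under repetitions. For if $v\in V_\zeta(\bc)$ has leading word $\ba$, then $\delta v\in V_\zeta(\delta\bc)$ by (a) and (b), and $\delta v$ has leading word $\delta\ba$ by (c).

Applying Lemma \ref{lem:words} to $L_\zeta$, we obtain
\[
\dim V_\zeta(\bc)=\sum_{\ba\in A^n}\mathbf 1_{L_\zeta}(\bc,\ba)=\lambda\,T_{c_1}\cdots T_{c_n}\,\mu,\qquad\text{where }T_c:=\sum_{a\in A}U_{(c,a)}.
\]
Each $T_c$ is a sum of $|A|=d|G|$ upper triangular matrices with entries in $\{0,1\}$. So the function $\bc\mapsto\dim V_\zeta(\bc)$ is $d|G|$-triangular. Finally, the order of $g_\bc$ divides $|G|$ for every $\bc$, so
\[
\chi_M(\bc)=\sum_{\zeta^{|G|}=1}\iota(\zeta)\dim V_\zeta(\bc)
\]
is a finite linear combination of such functions. \qed

\section{Further examples and computations}

We close with two computations and a comment on the hypotheses.

\begin{ex}
Let $G=\{e,g\}$ with $e<g$, let $p\neq2$, and take $M=F_G$. If $\bc=e\cdots e$, then $V_1(\bc)=M_n$. Otherwise $g_\bc$ permutes the words in $G^n$ without fixed points, and $V_{\pm1}(\bc)$ is spanned by the vectors $\ba\pm g_\bc\ba$. For either sign, the leading words are those having a $g$ in the first position where $\bc$ has one. Give the letter $(c,a)$ the weight $x_c$. The generating functions of $L_{-1}$ and $L_1$ are then
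\[
R=\frac{x_g}{(1-2x_e)(1-2x_e-2x_g)}\qquad\text{and}\qquad R+\frac1{1-2x_e}.
\]
Their difference is $H_M=1/(1-2x_e)$, in agreement with Example \ref{ex:FA}. In particular, factors that occur for individual eigenvalues may cancel in $H_M$.
\end{ex}

\begin{ex}
Let $A=[d]\times G$. Sorting maps by their image decomposes $F_A$ as a direct sum of modules $P_m$ with $m\leq d$. Since $[kA]=d|G|\,x_e$, we have $H_{F_A}=1/(1-d|G|\,x_e)$. So the bound $d|G|$ in Theorem \ref{thm:main} is attained, as was also observed in \cite{TostG}.
\end{ex}

\begin{remark}
Section \ref{sec:proof} uses only that $M$ is a subquotient of $F_A^{\oplus r}$, and not that $G$ acts freely on $A$. For any finite $G$-set $A$, Theorems \ref{thm:main}, \ref{thm:exp} and \ref{thm:tri} therefore hold for such subquotients, with $|A|$ in place of $d|G|$. They also hold as stated for the category of finite free $G$-sets and all equivariant maps, whose principal projectives restrict to the modules $F_{[m]\times G}\subseteq F_{[d]\times G}$ for $m\leq d$.
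\end{remark}

\end{document}
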